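\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddim}{\operatorname{ddim}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}

\begin{document}

\title{\bf Integrability of characteristic Hamiltonian systems on
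double Bruhat cells of affine Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\cG$ be a twisted or untwisted loop group of a simple complex
algebraic group, with its standard Poisson structure. Let $u,v$ be
elements of its extended affine Weyl group of minimal length in their
conjugacy classes. We compute the number of independent spectral
invariants on a generic symplectic leaf of the reduced double Bruhat
cell of $(u,v)$. This gives a necessary and sufficient combinatorial
condition for these functions to form a completely integrable system,
and under this condition they do so on every leaf. The condition holds
for all translations. It holds for all pairs $(u,v)$ exactly in the
types $A_r^{(1)}$ and $A_2^{(2)}$.
\end{abstract}

\section*{Introduction}

Let $\cG$ be the group of polynomial loops, possibly twisted, in a
simple complex algebraic group $G$. With its standard Poisson structure
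$\cG$ is a union of finite-dimensional Poisson submanifolds, the double
Bruhat cells $\cG^{u,v}$. The coefficients of the Laurent polynomials
$\chi(g(z))$, where $\chi$ is a class function on $G$, are in
involution. They descend to the quotient $M^{u,v}$ of a cell by
conjugation with the Cartan subgroup, and define there the
characteristic Hamiltonian system. Our problem is to decide when these
spectral invariants form a completely integrable system.

For $G=PGL_N$ the answer is due to Fock and Marshakov~\cite{FM16}. They
showed that every cyclically irreducible pair $(u,v)$ gives an
integrable system, and that these are the cluster integrable systems of
Goncharov and Kenyon~\cite{GK13}. Their integrals are counted by the
interior points of a Newton polygon, a tool which belongs to type $A$.
For other groups Williams~\cite{Wi13} constructed integrable systems on
the cells of pairs of affine Coxeter elements. These generalize the
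periodic relativistic Toda lattice (see also~\cite{KM15}). In
finite-dimensional groups the Coxeter cells were treated
in~\cite{HKKR00}, and Reshetikhin~\cite{Re03} proved degenerate
integrability for general cells. Related systems of group-valued Higgs
fields, with elliptic or rational spectral parameter, are studied
in~\cite{HM02,EP19}. To our knowledge, the problem for the other cells
of affine groups outside type $A$ has remained open.

We solve it in all affine types, for all $u,v$ of minimal length in
their conjugacy classes. To such an element $w$ we attach an integer
$\delta(w)\geqslant0$, read off from its normal form in the sense of He
and Nie~\cite{HN14}. We prove that on a generic symplectic leaf $S$ of
$M^{u,v}$ there are exactly
$$
\tfrac12\bigl(\dim S-\delta(u)-\delta(v)\bigr)
$$
independent spectral invariants (Theorem~\ref{th.count}). If
$\delta(u)=\delta(v)=0$, the system is completely integrable on every
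leaf, and even its singular level sets are isotropic
(Theorem~\ref{th.suff}). This covers all translations and all powers of
Coxeter elements. On the other hand, the statement of Fock and Marshakov
does not carry over literally to any further type except $A_2^{(2)}$
(Theorem~\ref{th.types}). We also obtain integrable systems on symmetric
loops (Theorem~\ref{th.sym}).

The method comes from the paper of Mykytyuk~\cite{My14} on geodesic
flows on suborbits of adjoint orbits. He does not count the integrals
for $SO(n)$. He restricts a complete family for $U(n)$ to a symplectic
submanifold, the fixed set of an involution. If the restrictions commute
and the ambient functions are independent at one point of the
submanifold, then the restricted family is again
complete~\cite[Theorem 2.6]{My14}. We pass in the same way from loops in
$GL_n$ to loops in a subgroup $G$. Here we have no control of
independence in the ambient group, since the spectral curve of a loop in
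$G$ may be reducible and non-reduced. So we use his principle in the
following form:\vskip4pt

\parbox{.9\textwidth}{
if all level sets of the ambient functions are isotropic, then their
restrictions to a symplectic submanifold are complete as soon as they
commute.}
\vskip4pt

The form on a leaf of $M^{u,v}$ is the restriction of a form defined for
loops in $GL_n$ (Lemma~\ref{le.leaf}). On an isospectral family the
latter is a difference of two local terms, at $z=0$ and $z=\infty$. For
translations they vanish by a computation in $GL_n$
(Lemma~\ref{le.diag}). The structure of $G$ is needed only to reduce the
other cells to this case.

Some further ideas are borrowed. Expressing a symplectic form by
residues of a form built from eigenvectors is the method of Krichever
and Phong~\cite{KP97}. The use of invariant flags on singular level sets
follows Ginzburg's treatment of the global nilpotent cone~\cite{Gi01}
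(see also~\cite{BKV19}). The cocycle~\eqref{eq.c} is the fusion term
of~\cite{AMM98}.

\section{Definitions, notation, and known facts}\label{s.1}

Manifolds and functions are complex analytic. For a set $\cF$ of
functions on a connected manifold $S$ let $\ddim\cF$ be the maximal
dimension of the span of their differentials at a point. An involutive
set on a symplectic manifold is {\it complete} if $2\ddim\cF=\dim S$.

\begin{definition}
A set $\cF$ of functions {\it has isotropic levels} with respect to a
2-form $\omega$ if $\omega$ vanishes on every submanifold on which all
functions of $\cF$ are constant.
\end{definition}

This property passes to submanifolds. The next statement is the version
of~\cite[Lemma 2.5, Theorem 2.6]{My14} which we need.

\begin{proposition}\label{pr.res}
Let $\cF$ be an involutive set on a connected symplectic manifold
$(S,\omega)$.

$(1)$ Let $\Sigma$ be the level set of $\cF$ near a point where
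$\ddim\cF$ is attained. Then $\dim S-2\ddim\cF$ equals the rank of
$\omega|_\Sigma$. It also equals the codimension in $T\Sigma$ of the
span of the Hamiltonian vectors of $\cF$. In particular, $\cF$ is
complete if it has isotropic levels.

$(2)$ Let $\sigma$ be a symplectic involution of $S$ preserving the
linear span of $\cF$. If $\cF$ has isotropic levels, its restriction to
each component of the fixed set $S^\sigma$ is involutive and complete.
\end{proposition}
\begin{proof}
The Hamiltonian vectors span an isotropic space of dimension $\ddim\cF$
whose skew-orthogonal complement is $T\Sigma$. This gives $(1)$. The
submanifold $S^\sigma$ is symplectic. On it $f\in\cF$ coincides with
$\frac12(f+f\circ\sigma)$, and the Hamiltonian field of the last
function is tangent to $S^\sigma$. So the restrictions commute. They
have isotropic levels, and $(1)$ applies.
\end{proof}

Let $G\subset GL_n(\bbC)$ be a connected algebraic group with simple Lie
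algebra. Let $\theta$ be an automorphism of $G$ of finite order $m$ such
that the identity component $T$ of $G^\theta$ is a torus. The
centralizer $Z$ of $T$ is a maximal torus of $G$, and we assume that it
consists of diagonal matrices. Put
\begin{equation}\label{eq.loop}
\cG=\{g\in G(\bbC[z,z^{-1}]):\ g(e^{2\pi i/m}z)=\theta(g(z))\}.
\end{equation}
The Lie algebra $\fL$ of $\cG$ is a derived affine Kac--Moody algebra
modulo its center, and all affine types arise in this
way~\cite[Ch.~8]{Ka90}. Its triangular decomposition
$\fL=\fn_-\oplus\ft\oplus\fn_+$ is the decomposition into negative, zero
and positive powers of $z$. We write $\xi_0$ for the constant term of a
series $\xi$, and $\langle\xi,\eta\rangle=(\tr\xi\eta)_0$.

Let $N_\pm$ be the group of elements of $G(\bbC[[z^{\pm1}]])$ which have
constant term $1$ and the symmetry~\eqref{eq.loop}. The groups
$I_\pm=TN_\pm$ are opposite Iwahori subgroups, with Lie algebras
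$\fb_\pm$. Consider the loops in $\cG$ of the form $z^\lambda h$, where
$\lambda$ is a cocharacter of $Z$ and $h\in G$ normalizes $Z$. Modulo
$T$ they form the extended affine Weyl group $W=W_a\rtimes\Omega$. Here
$W_a$ is generated by the reflections $s_j$ in the simple roots
$\alpha_j$, and $\Omega$ consists of the elements of length $\ell=0$. By
$\dot w$ we denote any loop of this form representing $w$. Let
$e_j^\pm(t)\in N_\pm$ be the root subgroups of $\pm\alpha_j$.

We use the Bruhat decomposition (see~\cite{PR08} and its appendix).
Each $g\in I_+wI_+$ belongs to $N_+n_+(g)N_+$ for a unique
$n_+(g)\in T\dot w$. We have $e_j^-(t)\in I_+s_jI_+$ for $t\ne0$, and
\begin{equation}\label{eq.N}
N_+=(N_+\cap\dot w_1^{-1}N_+\dot w_1)(N_+\cap\dot w_2N_+\dot w_2^{-1})
\quad\text{if}\quad \ell(w_1w_2)=\ell(w_1)+\ell(w_2).
\end{equation}
The same holds with the signs reversed, and over any algebraically
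closed extension of $\bbC$.

Throughout, $u,v\in W$ have the same image in $\Omega$. The double
Bruhat cell is
$$
\cG^{u,v}=\cG\cap I_+uI_+\cap I_-vI_- .
$$
It is nonempty: multiply a representative of an element of $\Omega$ by
the $e_j^-(1)$ and $e_j^+(1)$ along reduced words of $u$ and $v$. The
map $g\mapsto(gI_+,gI_-)$ makes it a principal $T$-bundle over the open
set of opposite pairs in a product of two Schubert cells. So it is
smooth and irreducible of dimension $\ell(u)+\ell(v)+\dim T$
(cf.~\cite{Wi13}). Its tangent space at $g$ consists of the vectors of
$\fL g$ lying in both $\fb_+g+g\fb_+$ and $\fb_-g+g\fb_-$.

We call $w\in W$ {\it minimal} if it has minimal length in its conjugacy
class, and {\it straight} if $\ell(w^k)=k\ell(w)$ for all $k\geqslant1$.
Straight elements are minimal. A {\it cyclic shift} is a passage from
$s_jw'$ to $w's_j$, or back, where both elements have length
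$\ell(w')+1$.

\begin{proposition}\label{pr.HN}
{\upshape(\cite{HN14}; see~\cite[Theorem 2.3]{He14})}
Every minimal element can be transformed by cyclic shifts into an
element $yx$ of the following form. There is a set $J$ of simple roots
generating a finite group $W_J$, the element $x$ is straight and
permutes $J$, and $y\in W_J$.
\end{proposition}

We call $yx$ a {\it normal form}. We always take $J$ as small as
possible, so that each $x$-orbit in $J$ meets the support of $y$. Since
$\ell(y'x)=\ell(y')+\ell(x)$ for $y'\in W_J$, the element $y$ has
minimal length in its $x$-twisted conjugacy class in $W_J$. A minimal
element whose support meets every orbit is elliptic
(\cite[\S3.1]{GP00}, \cite[\S7]{He07}). This means that
\begin{equation}\label{eq.ell}
yx\ \text{ has no nonzero fixed vector in the span $\ft_J$ of the
coroots of $J$.}
\end{equation}

\begin{definition}
The {\it defect} of a minimal element $w$ with normal form $yx$ is
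$\delta(w)=\ell(y)-|J/x|$, where $|J/x|$ is the number of $x$-orbits in
$J$.
\end{definition}

Thus $\delta(w)\geqslant0$, with equality if and only if $y$ is a
product of simple reflections, one from each orbit. For the time being
we fix a normal form of each minimal element. Theorem~\ref{th.count}
will show that the defect does not depend on this choice.

\section{The integrability of characteristic systems}\label{s.2}

\subsection{Symplectic leaves of $M^{u,v}$ and a 2-form on loops in
$GL_n$}\label{ss.leaf}

For a function $f$ on $\cG^{u,v}$ and a point $g$ choose $Df\in\fL$ such
that $df(\xi g)=\langle Df,\xi\rangle$ on tangent vectors. Put
$D'f=g^{-1}(Df)g$. Let $R$ be the operator equal to $\pm1$ on $\fn_\pm$
and to $0$ on $\ft$, and let $R_\pm=\frac12(R\pm1)$. The standard
Poisson bracket (see~\cite{FM16,Wi13}) is
\begin{equation}\label{eq.br}
\{f,h\}=\tfrac12\langle RDf,Dh\rangle-\tfrac12\langle RD'f,D'h\rangle .
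\end{equation}
We have $\{f,h\}=dh(X_f)$, where
\begin{equation}\label{eq.X}
X_f=(R_+Df)g-g(R_+D'f)=(R_-Df)g-g(R_-D'f).
\end{equation}

Conjugation by $T$ preserves the bracket. Let $M^{u,v}$ be the quotient
of the open subset of the cell where the $T$-orbits have maximal
dimension. Our questions are local, so we treat $M^{u,v}$ as a Poisson
manifold, with transversals to the orbits as charts.

Let $\cF$ be the set of coefficients of $\chi(g(z))$ for all
$\chi\in\bbC[G]^G$. It contains the coefficients of the characteristic
polynomial of $g(z)$. For $f\in\cF$ one can take $Df=D'f$, so $\cF$ is
involutive.

We now define a form which makes no reference to $G$. For a field
$K\supset\bbC$ and $g\in GL_n(K((z)))$ put
$$
E^+_g=\{\xi g-g\eta:\ \xi,\eta\in\mathfrak{gl}_n(K[[z]]),\
\xi_0=\eta_0\}.
$$
For two such vectors $X=\xi g-g\eta$ and $X'=\xi'g-g\eta'$ put
\begin{equation}\label{eq.psi}
\psi^+_g(X,X')=\langle g^{-1}X',\eta\rangle-\langle g^{-1}X,\eta'\rangle .
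\end{equation}
If $X=0$, then
$\langle g^{-1}X',\eta\rangle=\langle\xi',\xi\rangle-\langle\eta',\eta\rangle=0$.
Hence~\eqref{eq.psi} does not depend on the presentations of $X$ and
$X'$. Replacing $z$ by $z^{-1}$ we define $E^-_g$ and $\psi^-_g$.

\begin{lemma}\label{le.leaf}
Let $S$ be a symplectic leaf of $M^{u,v}$ and let $S'$ be its preimage
in the cell.

$(1)$ A tangent vector $X$ of the cell at $g\in S'$ is tangent to $S'$
if and only if both vectors $dn_\pm(X)$ are tangent to the $T$-conjugacy
classes of $n_\pm(g)$.

$(2)$ We have $T_gS'\subset E_g^+\cap E_g^-$. The pull-back of the
symplectic form to $S'$ is $\omega=\frac12(\psi^--\psi^+)$.
\end{lemma}
\begin{proof}
Write $X=\xi^+g-g\eta^+$ with $\xi^+,\eta^+\in\fb_+$, and $g=anb$ with
$a,b\in N_+$, $n=n_+(g)$. Then $dn_+(X)=\xi^+_0n-n\eta^+_0$. For
$\mu\in\ft$ we may add $(\Ad(an)\mu,\Ad(b^{-1})\mu)$ to
$(\xi^+,\eta^+)$ without changing $X$. This adds $(u\mu,\mu)$ to the
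constant terms. So the condition on $dn_+(X)$ holds if and only if we
can achieve $\xi^+_0=\eta^+_0$. The same applies at infinity. Thus the
condition in $(1)$ means that
\begin{equation}\label{eq.E}
X=\xi^+g-g\eta^+=\xi^-g-g\eta^-,\qquad
\xi^\pm,\eta^\pm\in\fb_\pm,\quad \xi^\pm_0=\eta^\pm_0 .
\end{equation}

The space $T_gS'$ is spanned by the vectors $[\mu,g]$, $\mu\in\ft$, and
by the vectors $X_f$ such that $df$ vanishes on the $T$-orbit, that is,
$(Df)_0=(D'f)_0$. By~\eqref{eq.X} they satisfy~\eqref{eq.E}.
Conversely, let~\eqref{eq.E} hold. Truncating $\xi^\pm$ at a high order
changes $\eta^\pm=g^{-1}(\xi^\pm g-X)$ only in high order, so we may
take all four series in $\fL$. After subtracting some $[\mu,g]$ we have
$\xi_0^+=-\xi^-_0$. Then $X$ is the vector~\eqref{eq.X} with
$Df=\xi^+-\xi^-$ and $D'f=\eta^+-\eta^-$. This proves $(1)$.

For $X_f$ we have $\eta^+-\eta^-=D'f$, and for $[\mu,g]$ we have
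$\eta^+-\eta^-=0$. Therefore $[\mu,g]$ lies in the kernel of
$\psi^--\psi^+$ on $T_gS'$, and
$(\psi^--\psi^+)(X_f,X_h)=dh(X_f)-df(X_h)=2\{f,h\}$.
\end{proof}

\subsection{Isospectral families in $GL_n$ and their two
lifts}\label{ss.lifts}

Let $K$ be a field of characteristic zero with two derivations
$\partial_1,\partial_2$. We call an element or a matrix {\it constant}
if both derivations annihilate it. For $g,h\in GL_n(K)$ put
\begin{equation}\label{eq.c}
c(g,h)=\tr\bigl(g^{-1}\partial_1g\;\partial_2h\,h^{-1}
-g^{-1}\partial_2g\;\partial_1h\,h^{-1}\bigr).
\end{equation}
The Leibniz rule gives $c(g,h)+c(gh,k)=c(g,hk)+c(h,k)$. So the product
$(g,s)(h,t)=(gh,s+t+c(g,h))$ defines a central extension of $GL_n(K)$ by
$K$. Put $[g]=(g,0)$. Then $[g]^{-1}=[g^{-1}]$, and $[g][h]=[gh]$ if $g$
or $h$ is constant. The group $GL_n(K)$ acts on the extension by
conjugation.

Let $\Delta$ be the group of upper triangular matrices with constant
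diagonal. If the eigenvalues of $g$ are constants of $K$, then
$g=kbk^{-1}$ with $b\in\Delta$. We define the {\it spectral lift} of $g$
by
$$
\hat g=[k][b][k]^{-1}=(g,\varpi(g)),\qquad
\varpi(g)=c(k,b)+c(kb,k^{-1}).
$$

\begin{lemma}\label{le.lift}
The lift $\hat g$ does not depend on $k$ and $b$. The map
$g\mapsto\hat g$ commutes with conjugations and with powers.
\end{lemma}
\begin{proof}
If $b\in\Delta$ and $p$ is upper triangular, then $c(b,p)=c(p,b)=0$,
because $\partial_ib$ is strictly upper triangular. Hence
$[p][b]=[pb]=[pbp^{-1}][p]$. Now let $b$ and $b'=kbk^{-1}$ both lie in
$\Delta$. Write $k=p'\pi p$ with $p,p'$ upper triangular and $\pi$ a
permutation matrix. The matrices $pbp^{-1}$ and
$\pi pbp^{-1}\pi^{-1}=p'^{-1}b'p'$ lie in $\Delta$, and $\pi$ is
constant. Conjugating in three steps we get $[k][b][k]^{-1}=[b']$. This
proves the first assertion. The second follows, since $[b]^j=[b^j]$.
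\end{proof}

From now on $\bbF$ is an algebraic closure of the field of germs of
meromorphic functions at $0\in\bbC^2$, and $\partial_1,\partial_2$ are
the partial derivatives. Its constants are the complex numbers. The
derivations act on series in $z$ coefficientwise. A germ of a
two-parameter family of loops is an element of $GL_n(\bbF[z,z^{-1}])$.

We call $g\in GL_n(\bbF((z)))$ {\it isospectral} if its characteristic
polynomial is constant. Its eigenvalues then lie in some
$\bbC((z^{1/e}))$, and $\varpi(g)\in\bbF((z^{1/e}))$ is defined.

\begin{lemma}\label{le.reg}
Let $g\in GL_n(\bbF[z,z^{-1}])$ be isospectral. Then the series
$\varpi(g)$ computed at $z=0$ and at $z=\infty$ are one and the same
Laurent polynomial.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the splitting field of the characteristic polynomial
over $\bbC(z)$, and let $A$ be the integral closure of $\bbC[z,z^{-1}]$
in $\Lambda$. Then $A_\bbF=\bbF\otimes_\bbC A$ is the ring of a smooth
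irreducible affine curve over $\bbF$. Extend $\partial_i$ to it by zero
on $A$, and let $K$ be its field of fractions. The field $K$ embeds in
the fields of Puiseux series at $0$ and at $\infty$, compatibly with the
derivations. By Lemma~\ref{le.lift} it suffices to compute $\varpi(g)$
in $K$.

The local ring $\mathcal O$ of a maximal ideal of $A_\bbF$ is a discrete
valuation ring stable under $\partial_i$. Every flag in $K^n$ has a
basis which is a basis of $\mathcal O^n$. So we may take $k$, and with
it $b=k^{-1}gk$, in $GL_n(\mathcal O)$. Hence $\varpi(g)\in\mathcal O$
for all such $\mathcal O$, that is, $\varpi(g)\in A_\bbF$. By
Lemma~\ref{le.lift} this element is fixed by the Galois group of
$\Lambda/\bbC(z)$. Thus it lies in $\bbF[z,z^{-1}]$.
\end{proof}

We now work at $z=0$ and keep only constant terms. Thus we pass to the
central extension by $\bbF$ with the cocycle $c(g,h)_0$, in which
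$\hat g=(g,\varpi(g)_0)$. Note that
\begin{equation}\label{eq.c0}
c(a,b)_0=c(a_0,b_0)\qquad\text{for } a,b\in GL_n(\bbF[[z^{1/e}]]).
\end{equation}
In particular, $[a][b]=[ab]$ if $a_0=1$ or $b_0=1$.

Suppose that $g=ag'b^{-1}$, where $g'$ is constant,
$a,b\in GL_n(\bbF[[z]])$ and $a_0=b_0$. Then
$\partial_ig=\xi_ig-g\eta_i\in E_g^+$ with $\xi_i=\partial_ia\,a^{-1}$
and $\eta_i=\partial_ib\,b^{-1}$. By~\eqref{eq.c},
$$
c(ag',b^{-1})_0=\langle g^{-1}\xi_2g,\eta_1\rangle
-\langle g^{-1}\xi_1g,\eta_2\rangle=\psi_g^+(\partial_1g,\partial_2g).
$$
So $g$ has a second lift
\begin{equation}\label{eq.tilde}
\tilde g=[a][g'][b]^{-1}=\bigl(g,\psi^+_g(\partial_1g,\partial_2g)\bigr).
\end{equation}
It does not depend on $a,g',b$, and it commutes with conjugation by
$GL_n(\bbF[[z]])$.

We call $g$ {\it balanced} at $0$ if both lifts are defined and
$\tilde g=\hat g$. The same definition is made at $\infty$. By
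Lemma~\ref{le.reg} and~\eqref{eq.tilde}, for
$g\in GL_n(\bbF[z,z^{-1}])$ we have
\begin{equation}\label{eq.bal}
(\psi^-_g-\psi^+_g)(\partial_1g,\partial_2g)=0
\quad\text{if $g$ is balanced at $0$ and at $\infty$.}
\end{equation}

\begin{lemma}\label{le.diag}
Let $d=z^\lambda\tau$, where
$z^\lambda=\operatorname{diag}(z^{\lambda_1},\dots,z^{\lambda_n})$ and
$\tau\in GL_n(\bbF)$ is diagonal. Let $b\in GL_n(\bbF[[z]])$, $b_0=1$.
If $g=db$ is isospectral, then $\tau$ is constant and $g$ is balanced at
$0$.
\end{lemma}
\begin{proof}
We may assume $\lambda_1\leqslant\dots\leqslant\lambda_n$. Split all
matrices into blocks at a strict inequality, so that
$d=\operatorname{diag}(d_1,d_2)$. The map
$$
Y\mapsto d_2(b_{21}+b_{22}Y)(b_{11}+b_{12}Y)^{-1}d_1^{-1}
$$
is a $z$-adic contraction on the matrices with entries in $z\bbF[[z]]$.
Let $Y$ be its fixed point and
$a=\bigl(\begin{smallmatrix}1&0\\Y&1\end{smallmatrix}\bigr)$. Both $a$
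and $d^{-1}ad$ are power series with constant term $1$, and $a^{-1}ga$
is block upper triangular. So $a^{-1}ga=db'$, where $b'$ is a block
upper triangular power series with $b'_0=1$. Repeating this, we may
assume that $b$ is block upper triangular and that $z^\lambda$ is scalar
on each block.

Put $h=\tau b$, so that $g=z^\lambda h$. The eigenvalues of the diagonal
blocks of $h$ differ from eigenvalues of $g$ by powers of $z$, so they
are constant. Their constant terms are the entries of $\tau$. Hence
$\tau$ is constant and $\tilde g=[z^\lambda][h]$.

Choose a block diagonal $k\in GL_n(\bbF[[z^{1/e}]])$ with
$k^{-1}hk\in\Delta$. Both $h_0=\tau$ and $k_0^{-1}\tau k_0$ are
triangular with constant diagonal. So Lemma~\ref{le.lift} over $\bbF$
gives $[k_0]^{-1}[\tau][k_0]=[k_0^{-1}\tau k_0]$. By~\eqref{eq.c0},
$[k]^{-1}[h][k]=[k^{-1}hk]$. Since $k$ commutes with the constant matrix
$z^\lambda$, we get $[k]^{-1}\tilde g[k]=[k^{-1}gk]$ with
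$k^{-1}gk\in\Delta$. Thus $\tilde g=\hat g$.
\end{proof}

\subsection{Reduction to a finite-dimensional Levi
subgroup}\label{ss.levi}

In this subsection everything takes place at $z=0$. We write $I,N$ for
the groups $I_+,N_+$ over $\bbF$. The representatives $\dot w$ remain
constant.

We say that $g$ is {\it of type} $w$ if it is $T(\bbF)$-conjugate to an
element $a\dot wb$ with $a,b\in N$, for some representative $\dot w$.
Then $\tilde g$ is defined, and it is the corresponding conjugate of
$[a][\dot w][b]$. By~\eqref{eq.c0} the set $[N]$ is a subgroup, and
by~\eqref{eq.N}
\begin{equation}\label{eq.mult}
[N][\dot w_1][N][\dot w_2][N]=[N][\dot w_1\dot w_2][N]
\quad\text{if}\quad \ell(w_1w_2)=\ell(w_1)+\ell(w_2).
\end{equation}

\begin{lemma}\label{le.str}
$(1)$ Let $x$ be straight and let $g\in IxI$ be isospectral. Then $g$ is
of type $x$ and balanced.

$(2)$ Let $w'$ be a cyclic shift of $w$. If all isospectral elements of
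type $w'$ are balanced, then so are those of type $w$.
\end{lemma}
\begin{proof}
$(1)$ Let $n_+(g)=t\dot x$, $t\in T(\bbF)$. Choose $k\geqslant1$ such
that $\dot x^k$ takes values in $Z$. By~\eqref{eq.N},
$g^k\in N\nu(t)\dot x^kN$, where $\nu(t)=t\,x(t)\cdots x^{k-1}(t)$.
Lemma~\ref{le.diag}, applied to an $N$-conjugate of $g^k$, shows that
$\nu(t)$ is constant and that $g^k$ is balanced.

The identity component of $\ker\nu$ consists of the elements
$s\,x(s)^{-1}$. Each component of the fiber of $\nu$ through $t$ is
defined over $\bbC$, so it has a constant point. Hence $t\dot x$ is
$T(\bbF)$-conjugate to a constant element, and $g$ is of type $x$.
By~\eqref{eq.mult} and Lemma~\ref{le.lift},
$\tilde g^k=\widetilde{g^k}=\widehat{g^k}=\hat g^k$. The kernel of the
extension is central and torsion-free, so $\tilde g=\hat g$.

$(2)$ Let $w=w_1w_2$ and $w'=w_2w_1$, the lengths being additive. The
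element $[a][\dot w_1][\dot w_2][b]$ is conjugate to
$[\dot w_2][ba][\dot w_1]$. By~\eqref{eq.mult} the latter is the second
lift of an element of type $w'$. It remains to recall that the spectral
lift commutes with all conjugations.
\end{proof}

Now let $w=yx$ be a normal form. Let $L$ be the finite-dimensional
reductive group generated by $T$ and the $e_j^\pm(t)$, $\alpha_j\in J$.
Put $U^\pm=L\cap N_\pm$, $U=U^+$ and $B=TU$. The element $\dot x$
normalizes $L$, $T$ and $U^\pm$. The parahoric subgroup $P=IW_JI$ is
$L\ltimes Q$, where $Q$ is its pro-unipotent radical, and $N=UQ$. Hence
each $g\in PxP$ can be written as
\begin{equation}\label{eq.bar}
g=p\,\bar g\,p',\qquad p,p'\in Q,\quad \bar g\in L\dot x,
\end{equation}
and $g\in IwI$ if and only if $\bar g\in BwB$. The element $\bar g$ is
unique, because the image of $P\cap\dot xQ\dot x^{-1}$ in $L$ is a
normal unipotent subgroup and is therefore trivial. The map
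$g\mapsto\bar g$ commutes with left and right multiplication by $L$.

\begin{proposition}\label{pr.loc}
Let $w=yx$ be a normal form, and let $g$ be isospectral of type $w$.

$(1)$ The element $\bar g$ is $L$-conjugate to an element of $U\dot x$,
for some constant representative $\dot x$.

$(2)$ If $\bar g$ is $B$-conjugate to an element annihilated by
$\partial_1$, then $g$ is balanced.

$(3)$ If $\delta(w)=0$, then $\bar g$ is $B$-conjugate to a constant
element. In particular, $g$ is balanced.
\end{proposition}
\begin{proof}
$(1)$ Every automorphism of $L$ preserves a Borel
subgroup~\cite[Theorem 7.2]{St68}. So $l^{-1}\bar gl\in B\dot x$ for
some $l\in L$. Then $l^{-1}gl\in IxI$. By Lemma~\ref{le.str}\,$(1)$ it
remains to multiply $l$ by an element of $T(\bbF)$.

$(2)$ The field $\bbF_1=\ker\partial_1\subset\bbF$ is algebraically
closed, and $c$ vanishes on loops with coefficients in $\bbF_1$.
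Conjugating by $B$, we may assume that $\bar g$ is defined over
$\bbF_1$. Then $n_+(g)$ is conjugate to a constant $\dot w$ already
under $T(\bbF_1)$, so we may assume $\bar g\in U\dot wU$. Now
$\tilde g=[p][\bar g][p']$ in the notation of~\eqref{eq.bar}.

By $(1)$ and the Nullstellensatz there is $l\in L(\bbF_1)$ with
$l^{-1}\bar gl\in U\dot x$. We have
$[l]^{-1}[\bar g][l]=[l^{-1}\bar gl]$. We also have
$[l]^{-1}[p][l]=[l^{-1}pl]$ for all $p\in Q$ and $l\in L$. Indeed, this
holds for constant $l$ and, by~\eqref{eq.c0}, for $l\in B$, and such
elements generate $L$. Thus $[l]^{-1}\tilde g[l]$ belongs to
$[N][\dot x][N]$. By Lemma~\ref{le.str}\,$(1)$ it is the spectral lift
of $l^{-1}gl$. Hence $\tilde g=\hat g$.

$(3)$ This is a variant of Steinberg's cross-section
theorem~\cite{St65}, which we prove directly. Let $y=s_1\cdots s_k$,
where $\alpha_1,\dots,\alpha_k$ represent the $x$-orbits in $J$. These
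roots are linearly independent on $\ft_J^x$.

Let $y'$ be a subword of $y$, and let $y'x\mu=\mu$ with $\mu\in\ft_J$.
Then $\mu-x\mu=(y'-1)x\mu$ is a combination of the coroots of the
letters of $y'$. The coefficients of $\mu-x\mu$ have sum zero on each
orbit, so $x\mu=\mu$. It follows that $\alpha_i(\mu)=0$ for all letters
$s_i$ of $y'$. Therefore $\dim\ft_J^{y'x}=k-\ell(y')$. In particular,
$y'x$ is $W_J$-conjugate to $x$ only for the empty subword.

By $(1)$ and the Bruhat decomposition of $L$, after conjugation by $B$
we have $\bar g\in\dot dU\dot x\dot d^{-1}$ with $d\in W_J$. Since
$\bar g\in ByxB$,
$$
Bxd^{-1}B\subset Bd^{-1}B\cdot Bs_1B\cdots Bs_kB\cdot\dot x .
$$
The right side is a union of cells $Bd^{-1}y'xB$ with $y'$ a subword of
$y$. Here a letter may be omitted only if it shortens the product
obtained so far. So $dxd^{-1}=y'x$ for such a subword, and $y'$ must be
empty. Hence $d$ commutes with $x$, and $\ell(d^{-1}s_i)<\ell(d^{-1})$
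for $i\leqslant k$. The same inequality then holds for all simple
reflections of $W_J$, so $d$ is its longest element.

Thus $\bar g=a\dot x'$, where $\dot x'=\dot d\dot x\dot d^{-1}$ is a
constant representative of $x$ and $a\in U^-\cap ByB$. The letters of
$y$ are distinct, so $a=e_1^-(t_1)\cdots e_k^-(t_k)$ with all
$t_i\ne0$. Conjugation by an element of $T^x(\bbF)$ makes all $t_i$
equal to $1$.
\end{proof}

\subsection{A sufficient condition for completeness on every
leaf}\label{ss.suff}

\begin{theorem}\label{th.suff}
Let $u,v$ be minimal and let $\delta(u)=\delta(v)=0$. Then on every
symplectic leaf $S$ of $M^{u,v}$ the set $\cF$ has isotropic levels and
is a complete involutive set.
\end{theorem}
\begin{proof}
Take a germ of a two-parameter family in $S$ on which $\cF$ is constant,
and lift it to $S'$. We obtain an isospectral $\bbF$-point $g$ of
$\cG^{u,v}$. By Lemma~\ref{le.leaf}\,$(1)$ each of $n_\pm(g)$ stays in
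one $T$-conjugacy class. So $g$ is of type $u$ at $0$ and of type $v$ at
$\infty$. By Proposition~\ref{pr.HN}, Lemma~\ref{le.str}\,$(2)$ and
Proposition~\ref{pr.loc}\,$(3)$, it is balanced at both points.
Now~\eqref{eq.bal} and Lemma~\ref{le.leaf}\,$(2)$ give
$\omega(\partial_1g,\partial_2g)=0$. Hence $\cF$ has isotropic levels,
and Proposition~\ref{pr.res}\,$(1)$ applies.
\end{proof}

\subsection{The number of independent integrals on a generic
leaf}\label{ss.count}

We keep the notation of subsection~\ref{ss.levi}, now over $\bbC$. Let
$\fl,\fb,\fu,\fu^-$ be the Lie algebras of $L,B,U,U^-$, and let $\fc$ be
the center of $\fl$. By~\eqref{eq.ell},
\begin{equation}\label{eq.fix}
\ft^w=\fc^x,\qquad \dim\ft^x-\dim\fc^x=|J/x| .
\end{equation}

Call $h\in L\dot x$ {\it regular} if the eigenvalue $1$ of
$\Ad h|_\fl$ has algebraic multiplicity $\dim\ft^x$. Each $h$ is
conjugate to an element of $Un$ with $n\in T\dot x$, and has the same
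eigenvalues as $n$. So the multiplicity is never smaller. A generic
$n\in T\dot x$ is regular, because the sum of an $x$-orbit of roots of
$L$ is nonzero. If $n$ is regular, then $1-\Ad n$ is invertible on
$\fu$, and all elements of $Un$ are conjugate to $n$. Thus the regular
elements form a nonempty Zariski open set. Their centralizers $\fz_h$ in
$\fl$ are conjugate to $\ft^x$.

\begin{lemma}\label{le.V}
Let $h\in BwB$ be regular and let $C$ be its $L$-conjugacy class. Then
the set $\{l\in L: lhl^{-1}\in BwB\}$ is smooth, and its tangent space
$V_h$ at $1$ satisfies
$$
\dim V_h/(\fb+\fz_h)=\delta(w).
$$
The intersection $C\cap BwB$ is smooth, and the $B$-conjugacy classes in
it have codimension $\delta(w)$.
\end{lemma}
\begin{proof}
The orthogonal complement of $(1-\Ad h)\fl+\fb$ in $\fl$ is
$\fz_h\cap\fu$. It is zero, since $\fz_h$ consists of semisimple
elements. So $C$ is transversal to $BwB$, and
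$\dim V_h=\dim BwB=\dim\fb+\ell(y)$.

The projection $\fb\to\ft$ is injective on $\fz_h\cap\fb$. It maps this
space into $\ft^w$, because $h\in UT\dot wU$. Also
$\fc^x\subset\fz_h\cap\fb$. By~\eqref{eq.fix}, $\fz_h\cap\fb=\fc^x$ and
$\dim(\fb+\fz_h)=\dim\fb+|J/x|$. Finally, the tangent spaces to
$C\cap BwB$ and to the $B$-class of $h$ are $V_h/\fz_h$ and
$(\fb+\fz_h)/\fz_h$.
\end{proof}

\begin{theorem}\label{th.count}
Let $u,v$ be minimal. For a generic symplectic leaf $S$ of $M^{u,v}$ we
have
\begin{equation}\label{eq.main}
\dim S-2\ddim\cF|_S=\delta(u)+\delta(v).
\end{equation}
Consequently, the following conditions are equivalent:

$(1)$ $\cF$ is complete on a generic leaf;

$(2)$ $\cF$ is complete on every leaf;

$(3)$ $\delta(u)=\delta(v)=0$.
\end{theorem}
\begin{proof}
In view of Theorem~\ref{th.suff} we have to prove only~\eqref{eq.main}.

{\it Passage to normal forms.} Let $s_ju'$ and $u's_j$ have length
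$\ell(u')+1$. Consider the maps $(t,g)\mapsto e_j^-(t)g$ and
$(t,g)\mapsto ge_j^-(t)$ from $\bbC^*\times\cG^{u',v}$ to
$\cG^{s_ju',v}$ and $\cG^{u's_j,v}$. They are injective, since
multiplication by $e_j^-(t)$ with $t\ne0$ takes an element out of
$I_+u'I_+$. By the dimension formula they are birational.

The resulting birational map between the two cells is $T$-equivariant
and preserves $\cF$ and $n_-$. By~\eqref{eq.N} it replaces $n_+=n_1n_2$
by $n_2n_1$, where $n_1\in T\dot s_j$. So by
Lemma~\ref{le.leaf}\,$(1)$ it takes generic leaves to leaves, and the
left side of~\eqref{eq.main} is unchanged. The same holds for cyclic
shifts of $v$. We may therefore assume that $u=yx$ and $v$ are normal
forms. We describe each construction at $0$, and perform it also at
$\infty$.

{\it The generic element $\bar g$ is regular.} Take $g\in\cG^{x,v}$ and
multiply it by an element of $T$ so that $\bar g$ becomes regular. Let
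$b\in U^-$ be the product of the $e_j^-(t)$ along a reduced word of $y$,
with $t\ne0$ small. Then $bg\in\cG^{u,v}$, and $\overline{bg}=b\bar g$
is regular. The cell is irreducible, so $\bar g$ is regular on a dense
open subset.

Fix a point $g$ over $M^{u,v}$ at which this holds at both ends, and at
which the rank of $\cF$ along the leaves is maximal. Let $S$ be its
leaf, and let $\Sigma\subset S'$ be the level set of $\cF$ near $g$.

{\it The inequality $\leqslant$.} By Proposition~\ref{pr.loc}\,$(1)$,
along any two-parameter family in $\Sigma$ the element $\bar g$ stays in
the closure of one regular $L$-class. All regular classes have the same
dimension, so $\bar g$ stays in one class $C$ on $\Sigma$.

Choose a transversal to the $B$-classes in $C\cap BuB$. By
Lemma~\ref{le.V} it has dimension $\delta(u)$. Locally on $\Sigma$ we
can write $\bar g=\beta\kappa_+\beta^{-1}$, with holomorphic maps
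$\beta$ into $B$ and $\kappa_+$ into the transversal. Define $\kappa_-$
in the same way. The map $\kappa=(\kappa_+,\kappa_-)$ has rank at most
$\delta(u)+\delta(v)$.

Take a point of $\Sigma$ near which this rank is constant, and tangent
vectors $X_1\in\ker d\kappa$ and $X_2$ of $\Sigma$ there. They are the
partial derivatives at the origin of a two-parameter family in $\Sigma$
with $\partial_1\kappa\equiv0$. By Proposition~\ref{pr.loc}\,$(2)$ this
family is balanced at $0$ and $\infty$. So $\omega(X_1,X_2)=0$
by~\eqref{eq.bal}. Hence the rank of $\omega|_\Sigma$ is at most
$\delta(u)+\delta(v)$, and we apply Proposition~\ref{pr.res}\,$(1)$.

{\it The inequality $\geqslant$.} We have $\fb\subset V_{\bar g}$ and
$\fl=\fu^-\oplus\fb$. So $\fb+\fz_{\bar g}$ has a complement $A_0$ in
$V_{\bar g}$ with $A_0\subset\fu^-\subset\fn_-$. Its dimension is
$\delta(u)$. At infinity we get a space $A_\infty\subset\fn_+$ of
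dimension $\delta(v)$.

Let $\zeta\in A_0$. We claim that $[\zeta,g]\in T_g\Sigma$. This vector
annihilates $\cF$. It is tangent to $I_-vI_-$ and does not move $n_-$,
since $\zeta\in\fn_-$. By the definition of $V_{\bar g}$ it is tangent
to a curve $lgl^{-1}$ in $I_+uI_+$ with $l\in L$. The $x$-invariant
characters of $L$ define conjugation-invariant functions on $L\dot x$,
which take equal values at $\bar g$ and at $n_+(g)$.
By~\eqref{eq.fix} they separate the $T$-classes in $T\dot u$ up to
finite ambiguity. So the class of $n_+$ is constant along the curve, and
the claim follows from Lemma~\ref{le.leaf}\,$(1)$. The same holds for
$\zeta'\in A_\infty$.

Suppose that $[\zeta+\zeta',g]$ lies in the span of the Hamiltonian
vectors of $\cF$ and of the tangent space to the $T$-orbit.
By~\eqref{eq.X},
$$
[\zeta+\zeta',g]=[R_+Y+\mu,g]=[R_-Y+\mu,g]
$$
for some $\mu\in\ft$ and some $Y\in\fL$ commuting with $g$. The element
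$\rho=\zeta+\zeta'-R_+Y-\mu$ commutes with $g$ and lies in the Lie
algebra of $P$. Its $\fl$-component belongs to $\zeta+\fb$.
By~\eqref{eq.bar}, $\Ad\bar g\,\Ad p'\,\rho=\Ad p^{-1}\rho$. The
orthogonal projection onto $\fl$ commutes with $\Ad\bar g$, and $Q$ does
not change the $\fl$-component of $\rho$. So this component lies in
$\fz_{\bar g}$. Thus $\zeta\in\fb+\fz_{\bar g}$, which gives $\zeta=0$.
Using $R_-$ we get $\zeta'=0$ in the same way.

Hence in the tangent space of the level set in $S$ the Hamiltonian
vectors span a subspace of codimension at least $\delta(u)+\delta(v)$.
Proposition~\ref{pr.res}\,$(1)$ finishes the proof.
\end{proof}

\subsection{Integrable cells in each affine type and symmetric
loops}\label{ss.ex}

A straight element is its own normal form with $J=\emptyset$, so its
defect is zero. Translations are straight. So are the Coxeter elements
of $W_a$ and their powers~\cite{Sp09}.

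In type $A_r^{(1)}$ the components of $J$ are of type $A$. A power of
$x$ which preserves a component is an affine permutation preserving the
order of a block of consecutive integers. So it acts trivially on this
component. A cycle of components with Weyl groups $S_q$ therefore has a
single elliptic twisted class, and its minimal length is $q-1$. This is
the number of $x$-orbits of simple roots in the cycle, so $\delta=0$. In
type $A_2^{(2)}$ we have $|J|\leqslant1$, and again $\delta=0$.

Every other affine diagram has a proper subdiagram $J$ of type $B_2$,
$G_2$ or $D_4$. The longest element $w_J$ of $W_J$ sends $\ell(w_J)$
positive roots to their negatives, and so does each of its conjugates.
Hence $w_J$ is minimal. Its defect is $2$, $4$ or $8$ respectively.
Together with Theorem~\ref{th.count} this proves the following theorem.

\begin{theorem}\label{th.types}
In every affine type the set $\cF$ is complete on all leaves of
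$M^{u,v}$ if $u$ and $v$ are straight. In particular, this holds if each
of them is a translation or a power of a Coxeter element. The set $\cF$
is complete for all pairs of minimal elements if and only if $\cG$ is of
type $A_r^{(1)}$ or $A_2^{(2)}$.
\end{theorem}

Finally, let $\theta$ be conjugation by an element of $T=Z$. Let $\iota$
be the Chevalley transposition, an involutive anti-automorphism of $G$
which is the identity on $T$. Put $\sigma(g)(z)=\iota(g(z^{-1}))$. The
$\sigma$-fixed loops include the products $g\sigma(g)$, which occur as
monodromy matrices of open chains~\cite{Sk88,Sch16}.

The map $\sigma$ interchanges $I_+$ and $I_-$ and induces the inversion
on $W$. It preserves $\langle\cdot,\cdot\rangle$, anticommutes with $R$,
and interchanges $D$ and $D'$. By~\eqref{eq.br} it is a Poisson
involution of $\cG^{u,u^{-1}}$. It normalizes the action of $T$ and
preserves $\cF$. Since $\delta(u^{-1})=\delta(u)$,
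Theorem~\ref{th.suff} and Proposition~\ref{pr.res}\,$(2)$ yield our last
result.

\begin{theorem}\label{th.sym}
Let $u\in W_a$ be minimal with $\delta(u)=0$, and let $S$ be a
$\sigma$-stable leaf of $M^{u,u^{-1}}$. Then $\cF$ restricts to a
complete involutive set on each component of the symplectic manifold
$S^\sigma$.
\end{theorem}

\begin{remark}
In type $A_r^{(1)}$ the integrability on generic leaves is the result
of~\cite{FM16,GK13}, and the Coxeter case of Theorem~\ref{th.types} goes
back to~\cite{Wi13}. For $u=v=w_0=-1$ in the finite Weyl group of an
untwisted type of rank $r$, the space $M^{u,v}$ is symplectic of
dimension $2\ell(w_0)$. Formula~\eqref{eq.main} then gives $r$
integrals, the fundamental characters, in agreement with~\cite{Re03}.
When $\delta(u)+\delta(v)>0$, Theorem~\ref{th.count} says only that the
spectral invariants do not suffice. We do not know whether $\cF$ can
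then always be completed by other regular functions. Cells of
non-minimal elements are not treated here.
\end{remark}

\end{document}
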